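\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\len}{\operatorname{Len}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Id}{\mathrm{Id}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title[Almost optimal asymptotics of a random isoperimetric problem]{Almost optimal asymptotics of the planar isoperimetric problem with a white-noise volume term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $I_L$ be the largest ratio of enclosed white noise to length, among polygons in $B_L$ with sides of length at least $1$. Cheng, Otto and Palmieri proved that $\E I_L=(\frac43a^*\ln L)^{3/4}+O(\ln^{3/4-\eta}L)$ for $\eta<\frac1{12}$, and they expect the optimal error to be of order $\ln^{-1/4}L$. We reach this order up to a power of $\ln\ln L$, which covers every $\eta<1$. We also show that the fluctuations of $I_L$ are $O(\ln^{-1/4}L)$, with no double logarithm. The main new tool is a Lipschitz estimate for the linearized action under area-preserving changes of coordinates, proved by lamination. It lets us carry one random effective action through all scales.
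\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The random isoperimetric problem and its rate of convergence}

Let $\xi$ be white noise on $\R^2$. To a closed oriented polygon $\gamma$, with winding number $w(\gamma,\cdot)$, we attach its length $\len(\gamma)$ and the field term
\[
W(\gamma):=\int_{\R^2}w(\gamma,z)\,\xi(z).
\]
Let $\Gamma_{L,r}$ be the set of closed polygons in the ball $B_L$ whose sides have length at least $r$. Self-intersections are allowed. We study
\[
I_L:=\sup_{\gamma\in\Gamma_{L,1}}\frac{W(\gamma)}{\len(\gamma)}.
\]
By scaling, the supremum over $\Gamma_{L,r}$ has the law of $I_{L/r}$.

\medskip

The growth of $I_L$ is governed by a problem for graphs. For $h:[0,l]\to\R$ put $D(h):=\frac12\int_0^l(h')^2$ and $W(h):=\int_0^ldx\int_0^{h(x)}dy\,\xi$. Let $A_l$ be the maximum of $(W-D)(h)/l$ over the continuous functions that vanish at $0$ and $l$ and are affine between consecutive integers. Otto and Palmieri \cite[Theorem 1]{OP} proved that there is $a^*\in(0,\infty)$ with\footnote{Here $\|X\|_s:=\inf\{N>0:\E\exp((|X|/N)^s)\le e\}$. The letters $c,C$ denote positive universal constants, $X\lesssim Y$ means $X\le CY$, and $X\sim Y$ means $X\lesssim Y\lesssim X$.}
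\begin{equation}\label{OP}
\|A_l-a^*\ln l\|_{3/2}\lesssim1\qquad\text{for all }l\in2^{\mathbb N}.
\end{equation}
Cheng, Otto and Palmieri \cite{COP} then obtained
\begin{equation}\label{COPrate}
\E I_L=(\tfrac43a^*\ln L)^{3/4}+O(\ln^{3/4-\eta}L)\qquad\text{for }\eta<\tfrac1{12}.
\end{equation}
As they explain, doubling the small-scale cutoff moves the main term by an amount of order $\ln^{-1/4}L$. This is therefore the best precision for a formula that does not depend on the cutoff. Our main result attains it up to double logarithms.

\begin{theorem}\label{T1}
For $L\ge C$,
\[
\Big|\E I_L-(\tfrac43a^*\ln L)^{3/4}\Big|\lesssim\frac{(\ln\ln L)^{11}}{\ln^{1/4}L}.
\]
More precisely, for all $\nu\ge C(\ln\ln L)^{11}$,
\begin{equation}\label{tail}
\PP\big(|I_L^{4/3}-\tfrac43a^*\ln L|\ge\nu\big)\le\exp(-c\nu^{3/2}).
\end{equation}
\end{theorem}

Thus $I_L^{4/3}$ obeys the analogue of \eqref{OP}, with $(\ln\ln L)^{11}$ on the right-hand side. The exponent $\frac32$ in \eqref{tail} cannot be raised, as one fixed triangle shows for $\nu\ge\ln L$.

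\medskip

We describe the idea heuristically. Consider the energy $\sigma\len-W$. After optimizing over the scales below $r$, a segment of length $r$ costs about $\tau(r)r$, where $\tau$ is an effective line tension. By \eqref{OP} and scaling, $d\tau/d\ln r\approx-a^*\tau^{-1/3}$. So $u:=\tau^{4/3}$ decreases at the constant rate $\frac43a^*$, and $\sigma=I_L$ is the initial value for which it vanishes at $r=L$. From one dyadic scale to the next the curve turns by an angle of order $u^{-1/2}$. Linearizing the length should therefore change the rate only by $O(1/u)$, and these errors add up to $O(\ln\ln L)$.

The difficulty is that the linearization has to be adjusted again and again to the current tension and direction. In \cite{COP} this is done by restarting from \eqref{OP} after each block of scales, and every restart loses $O(1)$ in $u$. We never restart. We assign to a segment $e$ the random cost
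\[
S(e)=\tau(|e|)\,|e|+\big(\text{centered linear action, in the frame adapted to }e\big),
\]
where the linear action contains all smaller scales. The frames of a segment and of its two halves differ by an exact symmetry and by a matrix within $O(1/u)$ of the identity. We prove that the centered action is Lipschitz in this matrix, up to logarithms. It follows that $S$ satisfies the dynamic programming principle of the nonlinear problem, up to an error of about $1/u$ per scale.

\subsection{Size of the fluctuations}

The following tail bounds were proved in \cite[Theorem 4]{COP} for $\nu\gg\ln\ln L$, a restriction that is attributed there to the method. We remove it.

\begin{theorem}\label{T2}
For $L\ge C$ and $\nu\ge C$,
\begin{align*}
\PP(I_L-\E I_L\ge\nu\ln^{-1/4}L)&\le e^{-c\nu},\\
\PP(I_L-\E I_L\le-\nu\ln^{-1/4}L)&\le\exp(-e^{c\nu}).
\end{align*}
In particular $\operatorname{Var}I_L\lesssim\ln^{-1/2}L$.
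\end{theorem}

It is left open in \cite{COP} whether these tails are sharp. The right one is not: by Theorem~\ref{T1} it improves to $\exp(-c\nu^{3/2})$ once $\nu\ge C(\ln\ln L)^{11}$.

\subsection{What remains open}

The two theorems together give
\[
I_L^{4/3}=\tfrac43a^*\ln L+\beta_L+X_L,
\]
where the family $(X_L)$ is tight and $\beta_L$ is deterministic with $|\beta_L|\lesssim(\ln\ln L)^{11}$. The heuristics above suggest that $\beta_L=b\ln\ln L+O(1)$ for a constant $b$, so that some double logarithm may really be present. We do not prove this, and the exponent $11$ has not been optimized. Nor do we prove a lower bound for the variance.

\section{Motivations and context}

\subsection{Min-max matching and the random-field Ising model}

The power $\ln^{3/4}L$ was found by Leighton and Shor \cite{LS} for the longest edge in an optimal matching of random points; see \cite{T} for a proof by chaining. Ding and Wirth \cite{DW} showed that it also determines the correlation length of the planar random-field Ising model, and the polygonal problem goes back to their work. Cheng, Otto, Palmieri and Wachtel \cite{COPW} used a variant of $I_L$ to identify the leading constant in min-max matching. Their approximations introduce further errors, and we claim no new rate for matching. For quadratic matching, a rate that is sharp up to a double logarithm is proved in \cite{GHO}.

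\subsection{The linearized problem}

The action $W-D$ was studied by Otto, Palmieri and Wagner \cite{OPW} and in \cite{OP}. Related and more general models are treated by Dembin, Elboim, Hadas and Peled \cite{DEHP} and by Dembin, Elboim and Peled \cite{DEP}. These works exploit the invariance of the noise under vertical shears. We need shears in other directions as well. They do not preserve the usual cutoffs, so we charge a fixed price for each edge instead. The piecewise affine maps that we use are the simple laminates of the calculus of variations \cite{M}.

\subsection{Results and ideas that we borrow}

Besides \eqref{OP} and the inequalities of Dudley and Borell \cite{AT}, we use only the a priori bounds \cite[Lemma 2]{COP}: for $L\ge C$,
\begin{equation}\label{apriori}
\E I_L\sim\ln^{3/4}L\qquad\text{and}\qquad\|I_L-\E I_L\|_2\lesssim1.
\end{equation}
In particular \eqref{COPrate} is not used. Linearizing the length along a coarse-grained polygon, passing to a subloop, and counting curves in a net are ideas from \cite{COP,OPW}. The quasi-minimality argument in the proof of Lemma~\ref{Lone} is that of Ried and Wagner \cite{RW}. The passage from increments of the mean to tail bounds is due to Ding \cite{D} for the Gaussian free field and was adapted to $I_L$ in \cite{COP}.

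\section{Strategy of the proof}

\subsection{Conventions}

Throughout, $L$ is large and
\[
n:=\ln L,\qquad\lambda:=\ln\ln L.
\]
An event holds \emph{with high probability} (w.h.p.) if it fails with probability at most $C\exp(-c\lambda^{3/2})$. This property survives the intersection of $n^m$ such events. The letter $m$ stands for a fixed positive integer, on which constants may depend; only finitely many values of $m$ are used. The probability space is complete.

A \emph{chain} is a polygonal path. We define its field term by closing it with a segment. If a chain $\gamma$ is cut at the points $z_0,\dots,z_N$, its endpoints included, into pieces $\gamma_i$, then
\begin{equation}\label{add}
W(\gamma)=W(z_0,\dots,z_N)+\sum_iW(\gamma_i).
\end{equation}
The field term of a chain with $N$ edges is a sum over a fan of fewer than $N$ triangles. Lemma~\ref{Ltri} in the appendix provides a continuous version of $W$ and the following two bounds. With high probability,
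\begin{equation}\label{triloc}
|W(\Delta)|\lesssim\lambda\,(|\Delta|^{1/2}+n^{-m})\quad\text{for all triangles }\Delta\subset B_{n^m}.
\end{equation}
Outside an event of probability $e^{-n^2}$,
\begin{equation}\label{triglob}
|W(\Delta)|\lesssim n\,(1+\operatorname{diam}\Delta)\quad\text{for all triangles }\Delta\subset B_{L^3}.
\end{equation}

\subsection{The linear problem with a price on edges}

For an edge $e=(z,z')$ write $z'-z=(t(e),y(e))$, and call $t(e)$ its duration. If $t(e)>0$, we say that $e$ is \emph{forward} and set $q(e):=y(e)^2/(2t(e))$. Fix $\kappa>0$. For a chain $\gamma$ made of forward edges $f$, define
\[
\cA(\gamma):=\sum_{f\in\gamma}\Big(q(f)+a^*t(f)\ln\tfrac1\kappa+\kappa\Big)-W(\gamma).
\]
Let $F(e)$ be the infimum of $\cA$ over such chains from $z$ to $z'$. A \emph{geodesic} of $e$ is a chain with $\cA(\gamma)\le F(e)+\kappa$. The \emph{centered action} is
\[
g(e):=F(e)-q(e)+a^*t(e)\ln t(e).
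\]
If $\gamma$ is the graph obtained by adding a function $h$ to the chord $e$, then $\sum q(f)=q(e)+D(h)$. From \eqref{add} we get, for forward chains,
\begin{align}
F(z_0,z_N)&\le\sum_iF(z_{i-1},z_i)-W(z_0,\dots,z_N),\label{glue}\\
\cA(\gamma)&\ge\sum_i\cA(\gamma_i)-W(z_0,\dots,z_N)-N\kappa.\label{cut}
\end{align}

The field $g$ is stationary. Multiplying $\kappa$ and all edges by $r$ multiplies it by $r$ in law. For an area-preserving bijection $\Phi$, let $\xi^\Phi$ be the white noise $\xi^\Phi(w):=\xi(w\circ\Phi)$. For $M\in SL_2(\R)$ we write $\cA^M(\gamma)$, $F^M(e)$, $g^M(e)$ for $\cA(M\gamma)$, $F(Me)$, $g(Me)$ computed with the noise $\xi^M$. Since $W_{\xi^M}(M\gamma)=W_\xi(\gamma)$, this changes the cost of the edges but not the field term. A vertical shear $V(x,y)=(x,y+px)$ preserves $t$ and adds a linear function to $q$, so
\begin{equation}\label{shear}
g^{VM}=g^M.
\end{equation}

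In the next two lemmas we assume
\begin{equation}\label{kappa}
L^{-2}\le\kappa\le e^{-\lambda^2/2},
\end{equation}
so that $\kappa$ is smaller than every fixed power of $1/n$. Let $\mathcal D_m$ be the set of edges in $B_{n^m}$ with $t(e)\ge n^{-m}$.

\begin{lemma}\label{Llin}
With high probability the following hold for all $e\in\mathcal D_m$.
\begin{itemize}
\item[$(i)$] $|g(e)|\lesssim\lambda\,t(e)$.
\item[$(ii)$] The deviation $h$ of any geodesic of $e$ from its chord satisfies $|h(x)-h(x')|\lesssim\lambda^2(|x-x'|+n^{-m})$. At the middle time, $|h|\lesssim\lambda^{2/3}t(e)$.
\item[$(iii)$] $|g(e)-g(\bar e)|\le n^{-m}$ if $\bar e\in\mathcal D_m$ and the endpoints of $\bar e$ are within $n^{-11m}$ of those of $e$.
\end{itemize}
\end{lemma}

\subsection{Lipschitz dependence on the frame}

The next lemma is the heart of the paper. A deformation of size $\eta$ changes the noise under a fixed curve by about $\eta^{1/2}$. It changes the cost of the edges of a geodesic by about $\eta\ln\frac1\kappa$. The true effect is much smaller than both.

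\begin{lemma}\label{Lframe}
Let $n^{-1}\le\eta\le\lambda^{-4}$ and let $M\in SL_2(\R)$ satisfy $|M-\Id|\le\eta$. With high probability,
\[
|g^M(e)-g(e)|\lesssim\lambda^7\eta
\]
for all edges $e\subset B_n$ with $t(e)\sim1$ and $|e|\lesssim\lambda^2$.
\end{lemma}

For the proof we build an area-preserving map $\Phi$ that is uniformly very close to the identity, while $\nabla\Phi=M$ outside thin layers of volume fraction $\lambda^3\eta$. By the first property and Gaussian concentration, $\xi$ and $\xi^\Phi$ have nearly the same action. By the second, $\Phi$ turns a geodesic for $F^M$ into a competitor for $\xi^\Phi$ with the same action, except in the layers. There we optimize again and pay only a power of $\lambda$ per unit length.

\subsection{An effective action}

From now on the price of an edge is $\kappa=1$. Set
\[
\Lambda:=\lambda^{10},\qquad r_0:=e^{\lambda^2},\qquad\ell_k:=2^kr_0,\qquad K:=n^5,\qquad R:=n^{16}.
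\]
An edge has \emph{level $k$} if $\ell_k\le|e|<2\ell_k$. The squares of the grid $\ell_k\Z^2$ are the \emph{squares of level $k$}. A \emph{profile of sign $\pm$} is a function $u:[r_0,r_1]\to[\lambda^{11},\lambda n]$, with $r_1\le L^2$, that solves
\begin{equation}\label{ode}
r\,u'=-\tfrac43a^*\Big(1\pm\frac\Lambda u\Big).
\end{equation}
For $\tau:=u^{3/4}$ this reads $r\tau'=-a^*\tau^{-1/3}(1\pm\Lambda/u)$. Since $\int\frac{dr}{ru}\lesssim\ln\frac{u(r_0)}{u(r_1)}\lesssim\lambda$,
\begin{equation}\label{odesol}
u(r_0)=u(r_1)+\tfrac43a^*\ln\frac{r_1}{r_0}+O(\lambda^{11}).
\end{equation}

\begin{lemma}\label{Leff}
For each profile there is a random function $S$ on the edges with $r_0\le|e|\le r_1$ that always satisfies
\begin{equation}\label{Sbound}
\big|S(e)-\tau(|e|)|e|\big|\le\lambda^{3/2}\tau(|e|)^{-1/3}|e|
\end{equation}
and has the following property. Call a square $Q$ of level $k\ge1$ \emph{good} if, for every edge $E=(z,z')$ of level $k$ with $z\in Q$ and $|E|\le r_1$, the statement below that carries the sign of the profile holds.
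\begin{itemize}
\item[$(+)$] Every chain $\gamma\subset B_{2\ell_k}(z)$ from $z$ to $z'$ with edges $e_i$ of level $k-1$ satisfies $S(E)\le\sum_iS(e_i)-W(\gamma)$.
\item[$(-)$] If $k\ge2$, there is a chain $\gamma$ from $z$ to $z'$ with two edges $e_1,e_2$ such that $S(E)\ge S(e_1)+S(e_2)-W(\gamma)$. These edges have lengths in $[0.4|E|,0.6|E|]$ and make angles at most $\lambda^{-2}$ with $E$.
\end{itemize}
Then $Q$ is good with high probability, and this event depends only on the noise within distance $C\ell_k$ of $Q$.
\end{lemma}

Bad squares are sparse. Fix a level $k$ and a ball of radius $4R\ell_k$. The squares meeting it fall into $O(1)$ classes, within each of which the events are independent. A class contains $n^2$ or more bad squares with probability at most $(CR^2e^{-c\lambda^{3/2}})^{n^2}\le e^{-2n^2}$. We sum over the levels and over $L^C$ centers. Outside an event of probability $e^{-n^2}$ we obtain, for every $k$:
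\begin{equation}\label{sparse}
\begin{gathered}
\text{each ball of radius $2R\ell_k$ centered in $B_{L^2}$}\\
\text{meets at most $Cn^2$ bad squares of level $k$.}
\end{gathered}
\end{equation}

\subsection{Reduced polygons}

To use \eqref{sparse} we need a curve that does not return to the same square too often. Put $L':=r_0L$, and let $I$ be the supremum of $W/\len$ over $\Gamma_{L',r_0}$. It has the law of $I_L$. Suppose that $1\le\sigma\le n$ and $I>\sigma$. Then the class
\[
\mathcal P:=\big\{\gamma\in\Gamma_{L',r_0}:\ W(\gamma)-\sigma\len(\gamma)+\psi(\len(\gamma))>0\big\},\qquad\psi(s):=\frac{s}{n\ln s},
\]
is not empty. Choose $\gamma\in\mathcal P$ with $\len(\gamma)<\inf_{\mathcal P}\len+1$, and subdivide its sides into edges of level $0$. We call $\gamma$ \emph{reduced} for $\sigma$.

\begin{lemma}\label{Lred}
A reduced polygon satisfies $W(\gamma)>(\sigma-\frac1n)\len(\gamma)$. Any two of its vertices, at distance $d$, bound an arc of length at most $K(d+r_0)$. In particular $\len(\gamma)\lesssim KL'$.
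\end{lemma}

\subsection{Upper and lower bounds: proof of Theorem~\ref{T1}}

\subsubsection*{Upper bound}
Let $\lambda^{11}\le\nu\le C_*n$, where $C_*$ is a large constant. Take the profile of sign $+$ on $[r_0,L']$ with $u(L')=\nu$. We work on the event that \eqref{triglob} and \eqref{sparse} hold and that, whenever $\ell_k\le L'$ and $z\in\ell_k\Z^2\cap B_{2L'}$,
\begin{equation}\label{top}
\begin{gathered}
W\le\tfrac1{10}\tau(\ell_k)\len\quad\text{for all closed polygons in }B_{3R\ell_k}(z)\\
\text{with sides of length at least }\ell_k.
\end{gathered}
\end{equation}
The largest ratio in \eqref{top} has the law of $I_{3R}$, whose mean is $\lesssim\lambda^{3/4}\ll\tau(\ell_k)$. Moreover $u(\ell_k)\ge\nu+a^*\ln(L'/\ell_k)$. By \eqref{apriori}, our event fails with probability at most
\[
2e^{-n^2}+C\sum_k(L'/\ell_k)^2\exp\big(-c\,u(\ell_k)^{3/2}\big)\le\exp(-c\nu^{3/2}).
\]
We claim that on this event
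\begin{equation}\label{upper}
I\le\sigma:=\tau(r_0)+\lambda^2\tau(r_0)^{-1/3}.
\end{equation}

Suppose not, and let $\gamma$ be reduced for $\sigma$. View it as a chain $\gamma_0$ from a vertex $z_0$ to itself. Let $k^*$ be the largest $k$ with $R\ell_k\le\len(\gamma)$, or $0$ if there is none. For $1\le k\le k^*$ we obtain $\gamma_k$ from $\gamma_{k-1}$ as follows. Start at $z_0$, and repeatedly jump to the first later vertex at distance at least $\ell_k$ from the current one. This cuts $\gamma_{k-1}$ into blocks, whose chords are the edges of $\gamma_k$, and a remainder, which we discard.

By induction, the edges of $\gamma_k$ have level $k$, and $\gamma_k$ ends at a point $y_k$ with $|y_k-z_0|<2\ell_k$. By Lemma~\ref{Lred}, all these edges are shorter than $L'$, and a ball of radius $4\ell_k$ contains $\lesssim K$ vertices of $\gamma_k$. Define
\[
\cE_k:=\sum_{e\in\gamma_k}S(e)-W(\gamma_k).
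\]
By \eqref{Sbound} and Lemma~\ref{Lred}, $\cE_0<-\len(\gamma)/n$.

By \eqref{add}, the difference $\cE_k-\cE_{k-1}$ is the sum of three kinds of terms:
\begin{itemize}
\item for each block, with chord $E$, the term $S(E)-\sum S(e_i)+W(\text{block})$;
\item for the remainder, the term $-\sum S(e_i)+W(\text{remainder})$;
\item the term $W(z_0,y_k,y_{k-1})$.
\end{itemize}
A block that starts in a good square contributes at most $0$. Each of the other terms is at most $CKn\ell_k$. Indeed, it involves $\lesssim K$ edges in a ball of radius $C\ell_k$, we have $0\le S(e)\le n|e|$, and \eqref{triglob} applies. The curve $\gamma$ is covered by $2\len(\gamma)/(R\ell_k)$ balls of radius $R\ell_k$. So by \eqref{sparse} at most $CKn^2\len(\gamma)/(R\ell_k)$ blocks start in bad squares. Summing over the $O(n)$ levels gives
\[
\cE_{k^*}\le\cE_0+CK^2n^4\len(\gamma)/R<-\len(\gamma)/(2n).
\]

On the other hand, $\gamma_{k^*}$ has fewer than $2R$ edges, and at least one because $\cE_{k^*}\ne0$. If $k^*=0$ it is closed. Otherwise we close it with two edges of length $2\ell_{k^*}$, which changes $W$ by $\lesssim n\ell_{k^*}\le n\len(\gamma)/R$. The closed polygon has length at most $5\len(\gamma_{k^*})$. By \eqref{top} and \eqref{Sbound}, its field term is at most $\sum_{e\in\gamma_{k^*}}S(e)$. Hence $\cE_{k^*}\ge-Cn\len(\gamma)/R$, a contradiction.

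This proves \eqref{upper}. By \eqref{odesol},
\[
\PP\big(I_L^{4/3}>\tfrac43a^*n+\nu+C\lambda^{11}\big)\le\exp(-c\nu^{3/2}).
\]
For $\nu\ge C_*n$ this bound follows directly from \eqref{apriori}.

\subsubsection*{Lower bound}
Let $C\lambda^{11}\le s\le n/2$ and $\ell:=Le^{-s}$. By \eqref{apriori}, outside an event of probability $\exp(-cs^{3/2})$ there is $\gamma^{\rm top}\in\Gamma_{L/2,\ell}$ with $W(\gamma^{\rm top})\ge c_0s^{3/4}\len(\gamma^{\rm top})$. Subdivide its sides into edges with lengths in $[\ell,2\ell)$. Take the profile of sign $-$ on $[r_0,2\ell]$ with $\tau(2\ell)=\frac14c_0s^{3/4}$, and assume \eqref{sparse}. We split edges repeatedly, in two phases.
\begin{enumerate}
\item Halve the edges until they are shorter than $\ell/R$.
\item Split each edge of level $k\ge2$ by $(-)$ if it starts in a good square of level $k$. Otherwise halve it, and call it \emph{bad}.
\end{enumerate}
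The process ends with a polygon $\gamma$ whose sides have lengths in $[r_0,4r_0)$. All descendants of an edge $E$ start within $\sum_{j\ge1}0.6^j|E|=1.5|E|$ of the starting point of $E$. Hence $\gamma\in\Gamma_{L,1}$.

After the first phase $\sum S(e)-W\le0$. This follows from \eqref{Sbound}, because $\tau$ changes by a factor $1+o(1)$ over $O(\lambda)$ levels. In the second phase this quantity increases only when a bad edge $E$ is halved. It then increases by at most $|E|$, by \eqref{Sbound} and \eqref{ode}.

We count the bad edges of level $k$. They satisfy $R\ell_k<\ell$. Consider those edges in the splitting tree that are shorter than $R\ell_k$ while their parent is not. They form a polygon inscribed in $\gamma$, so their number is $\lesssim\len(\gamma)/(R\ell_k)$. Let $E$ be one of them. Its descendants of level $k$ lie $O(\lambda)$ generations below it, so they make an angle $O(\lambda^{-1})$ with $E$. Their projections onto $E$ thus have length at least $\ell_k/2$. They also have bounded overlap, because each branch contains at most two edges of level $k$. So only $O(1)$ of these descendants start in any one square of level $k$, and by \eqref{sparse} at most $Cn^2$ of them are bad.

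Summing over $E$ and $k$, the bad edges have total length $\lesssim n^3\len(\gamma)/R$. Therefore
\[
W(\gamma)\ge\sum_{e\in\gamma}S(e)-\frac{\len(\gamma)}n\ge\big(\tau(r_0)-\lambda^2\tau(r_0)^{-1/3}\big)\len(\gamma).
\]
By \eqref{odesol}, $I_L^{4/3}\ge\frac43a^*(n-s)-C\lambda^{11}$. Choosing $s=c\nu$ gives the lower tail in \eqref{tail} for $C\lambda^{11}\le\nu\le2a^*n$. For larger $\nu$ the event is empty, since $I_L\ge0$.

\medskip

The estimate for $\E I_L$ follows from \eqref{tail} and $|x^{3/4}-y^{3/4}|\le y^{-1/4}|x-y|$.\qed

\subsection{The effect of one scale: proof of Theorem~\ref{T2}}

The missing ingredient is an increment bound for a bounded ratio of scales.

\begin{lemma}\label{Lone}
For $L\ge C$ we have $\E I_L-\E I_{2L/3}\lesssim\ln^{-1/4}L$.
\end{lemma}

The rest follows \cite{D,COP}. Iterating the lemma gives $\E I_{NL}-\E I_L\lesssim n^{-1/4}\ln N$ for $N\ge2$. Let $X_j$ be independent copies of $I_L-\E I_L$. The ball $B_{(N+1)L}$ contains $N+1$ disjoint balls of radius $L$. Using Jensen's inequality in $X_{N+1}$, we get
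\[
\E\big(\max_{j\le N}X_j\big)_+\le\E\max_{j\le N+1}X_j\le C_0n^{-1/4}\ln N.
\]
By Markov's inequality, $p:=\PP(X_1\ge2C_0n^{-1/4}\ln N)$ satisfies $(1-p)^N\ge\frac12$. So $p\le1/N$, which is the right tail.

The same display gives $\E|X_1|=2\E(X_1)_+\lesssim n^{-1/4}$. Let $2\le N\le L^{1/2}$. Then $I_L$ dominates $N$ independent copies of $I_{L/N}$, and their median is at least $\E I_L-Cn^{-1/4}\ln N$. Thus
\[
\PP\big(I_L<\E I_L-Cn^{-1/4}\ln N\big)\le2^{-N}.
\]
This is the left tail for $\nu\le cn$ and, after decreasing the constant in the exponent, for $\nu\le Cn$. For larger $\nu$ the event is empty.\qed

\section{Detailed proofs}

{\sc Proof of Lemma~\ref{Llin}.}
\emph{Step 1: $(i)$ for a fixed edge.} After a translation, a vertical shear and a dilation, we must show for $l:=t(e)/\kappa\in[2,L^3]$ that w.h.p.
\begin{equation}\label{fixed}
\sup_h\,(W-D-N)(h)=l\,\big(a^*\ln l+O(\lambda)\big).
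\end{equation}
Here $h$ is any piecewise linear function on $[0,l]$ with zero boundary values, and $N(h)$ is its number of edges. By \eqref{OP} and scaling, the maximum of $W-D$ over functions with corners on a grid of mesh $\delta=2^{-j}l$ is w.h.p.\ $l(a^*\ln(l/\delta)+O(\lambda))$. Taking $\delta\in[1,2)$, so that $N\le l$, proves the lower bound in \eqref{fixed}.

For the upper bound, Lemma~\ref{Ltri} with $\beta=n$ gives w.h.p.
\[
|W(\Delta)|\le\tfrac14+C(n+\ln r)|\Delta|\qquad\text{for all $r\ge2$ and }\Delta\subset B_r.
\]
(Use $\rho^2=\max\{|\Delta|,\epsilon/(n+\ln r)\}$ with a small constant $\epsilon$.) Let $r:=l+\sup|h|$. Let $J$ be an interval with $N_J\ge1$ corners of $h$ in its interior, and let $D_J$ be the Dirichlet energy on $J$ of $h$ minus its chord over $J$. The region between $h$ and this chord consists of at most $4N_J$ triangles, of total area $\lesssim|J|^{3/2}D_J^{1/2}$. By Young's inequality, its field term satisfies
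\begin{equation}\label{WJ}
|W_J|\le N_J+\tfrac12D_J+C(n+\ln r)^2|J|^3.
\end{equation}
If $\sup|h|\ge L^{10}$, take $J=[0,l]$ and use $D(h)\ge2\sup|h|^2/l$. This gives $(W-D-N)(h)\le0$. Otherwise $\ln r\lesssim n$. Choose $\delta\in[1/n,2/n)$, let $\tilde h$ interpolate $h$ on the grid, and sum \eqref{WJ} over the grid intervals. Since $\sum_JD_J=D(h)-D(\tilde h)$, we get
\[
(W-D-N)(h)\le(W-D)(\tilde h)+Cl\le l\,(a^*\ln l+C\lambda).
\]

\emph{Step 2: $(i)$ for all edges.} Let $\delta:=n^{-11m}$. With high probability Step~1 holds for all edges in $\mathcal D_{m+1}$ with endpoints in $\delta\Z^2$. Given $e=(z,z')\in\mathcal D_m$, choose grid points $x,x'$ such that $z-x$ and $x'-z'$ lie in $[\delta,2\delta]\times[-\delta,\delta]$. The straight chains give $F(x,z),F(z',x')\lesssim n\delta$. So by \eqref{glue} and \eqref{triloc},
\[
F(x,x')\le F(e)+Cn\delta+C\lambda(n^m\delta)^{1/2}.
\]
The deterministic function $F-g$ is $Cn^{4m}$-Lipschitz on these edges. Hence $g(e)\ge g(x,x')-n^{-m}$. Choosing the grid points inside $e$ instead gives the matching upper bound.

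\emph{Step 3: $(ii)$.} For $M=\diag(2^{1/3},2^{-1/3})$ we have $q(Mf)=q(f)/2$. Therefore a geodesic satisfies
\[
\tfrac12\big(q(e)+D(h)\big)=\cA(\gamma)-\cA^M(\gamma)+O(nt(e))\le F(e)-F^M(e)+O(nt(e)).
\]
By $(i)$ for $\xi$ and $\xi^M$, we find $D(h)\lesssim nt(e)$. Thus
\begin{equation}\label{holder}
|h(x)-h(x')|\lesssim(n^{m+1}|x-x'|)^{1/2},
\end{equation}
and the geodesic stays in $B_{n^{m+1}}$.

Consider the part of the geodesic over a time interval of length $s\gtrsim n^{-3m-1}$. Let $z,z'$ be its endpoints, and let $x$ be its point at the middle time, at height $ps$ above the chord $(z,z')$. By \eqref{cut}, and since this part can be exchanged for any other chain,
\[
F(z,x)+F(x,z')-W(z,x,z')\le F(z,z')+C\kappa.
\]
We have $q(z,x)+q(x,z')-q(z,z')=2p^2s$, and the triangle has area $|p|s^2/2$. So $(i)$ and \eqref{triloc}, with a larger exponent $m$, give $p^2\lesssim\lambda+\lambda|p|^{1/2}$. That is, $|p|\lesssim\lambda^{2/3}$, which proves the second claim.

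Apply this to the dyadic subintervals down to length $\sim n^{-3m-1}$. There are $O(\lambda)$ generations, so the interpolation of $h$ at the last one has slopes $\lesssim\lambda^2$. By \eqref{holder} it differs from $h$ by $\lesssim n^{-m}$.

\emph{Step 4: $(iii)$.} Use $(i)$ and $(ii)$ with the exponent $11m$. Let $e=(z,z')$ and $\bar e=(\bar z,\bar z')$. On a geodesic of $e$, let $x$ be the point at time $2\delta$ after $z$, and let $x'$ be the point at time $2\delta$ before $z'$. The four edges $(z,x)$, $(\bar z,x)$, $(x',z')$, $(x',\bar z')$ have duration in $[\delta,3\delta]$ and length $\lesssim n^{2m}\delta$. So $|F|\lesssim n^{4m}\delta$ on each of them. The chains $(z,x,x',z')$ and $(\bar z,x,x',\bar z')$ each consist of two triangles of area $\lesssim n^{3m}\delta$. Applying \eqref{cut} to the first and \eqref{glue} to the second gives
\[
F(\bar e)\le F(x,x')+Cn^{4m}\delta^{1/2}\le F(e)+Cn^{4m}\delta^{1/2}.
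\]
We conclude by symmetry and the Lipschitz bound for $F-g$.\qed

\medskip

{\sc Proof of Lemma~\ref{Lframe}.}
\emph{Step 1: Reductions.} By Lemma~\ref{Llin}$(iii)$ for $\xi$ and $\xi^M$ and a union bound over a net, it suffices to treat one fixed edge $e$. We may assume that it starts at the origin. Since $|q(Me)-q(e)|\lesssim\eta|e|^3\lesssim\lambda^6\eta$, and the term $t\ln t$ changes even less, we may estimate $F^M-F$ in place of $g^M-g$.

The matrices $v\otimes v^\perp$ with $v=(1,0)$, $(0,1)$, $(1,1)/\sqrt2$ span the traceless matrices. By the inverse function theorem, $M$ is a product of three shears
\[
\Id+s\,v\otimes v^\perp,\qquad|s|\lesssim\eta.
\]
Every $\xi^{M'}$ is again white noise, so we may assume that $M$ is one such shear. Exchanging the roles of $(\xi,e,M)$ and $(\xi^M,Me,M^{-1})$, we see that it is enough to prove that w.h.p.
\begin{equation}\label{oneside}
F(e)\le F^M(e)+C\lambda^7\eta.
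\end{equation}

\emph{Step 2: Small displacements do not matter.} We show that if $\Phi$ is a deterministic area-preserving bijection with $\sup_z|\Phi(z)-z|\le n^{-30}$, then w.h.p.
\begin{equation}\label{stable}
|F_{\xi^\Phi}(e)-F_\xi(e)|\le n^{-2}.
\end{equation}
Let $\delta:=n^{-7}$. Let $\hat F$ be the infimum of $\cA$ over those chains for $e$ whose height changes by at most $n(|x-x'|+\delta)$ between any two times $x,x'$. By Lemma~\ref{Llin}$(ii)$, w.h.p.\ $\hat F=F(e)$ for both noises.

These chains lie in $B_{Cn}$, which is covered by $\lesssim n^{16}$ squares $Q$ of the grid $\delta\Z^2$. Let $\Pi$ be the orthogonal projection onto the span of their indicator functions, and let $\zeta:=(\xi(Q)/\delta)_Q$. The winding number $w$ of such a chain, closed by its chord, takes values in $\{0,\pm1\}$, and $\|w\|_{L^2}^2\lesssim n$. It is constant on every square that meets neither the chain nor the chord. Hence $\|w-\Pi w\|_{L^2}^2\lesssim n\delta=n^{-6}$.

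It follows that $\Psi(\zeta):=\E[\hat F\,|\,\zeta]$ is $Cn^{1/2}$-Lipschitz. Borell's inequality, applied conditionally on $\zeta$, shows that w.h.p.\ $|\hat F-\Psi(\zeta)|\le\lambda n^{-3}$. The same holds for $\xi^\Phi$ and its vector $\zeta'$, with the same function $\Psi$. Each coordinate of $\zeta-\zeta'$ is Gaussian with variance $|Q\triangle\Phi^{-1}Q|/\delta^2\lesssim n^{-23}$. So w.h.p.\ $|\zeta-\zeta'|\lesssim\lambda n^{-7/2}$, and \eqref{stable} follows.

\emph{Step 3: The laminates.} Let $H:=n^{-30}$ and $\theta:=\lambda^3\eta\le1/\lambda$. Let $\varphi$ be continuous and $H$-periodic, with $\varphi(0)=0$ and
\[
\varphi'=s\ \text{ on }(0,(1-\theta)H),\qquad\varphi'=-s\,\frac{1-\theta}\theta\ \text{ on }((1-\theta)H,H).
\]
For the $\lceil n\rceil$ offsets $b\in\frac H{\lceil n\rceil}\Z\cap[0,H)$ set
\[
\Phi_b(z):=z+\varphi(v^\perp\cdot z-b)\,v.
\]
Each $\Phi_b$ is a piecewise affine homeomorphism that preserves area and orientation. It satisfies $|\Phi_b(z)-z|\le H$ and $|\nabla\Phi_b-\Id|\lesssim\lambda^{-3}$. The plane is divided into \emph{wide strips}, on which $\nabla\Phi_b=M$, and \emph{layers} of width $\theta H$.

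The image $\Phi_b(e)$ of the segment $e$ is a deterministic forward chain within vertical distance $C\lambda^2H$ of its chord. So w.h.p.
\begin{equation}\label{longchord}
|W_{\xi^{\Phi_b}}(\Phi_b(e))|\le n^{-2}.
\end{equation}
We work on the event that \eqref{stable} and \eqref{longchord} hold for every $b$, and that Lemma~\ref{Llin} and \eqref{triloc} hold for $\xi^M$ and for every $\xi^{\Phi_b}$, both with $m=2$ and with $m=40$. This event has high probability.

\emph{Step 4: Transport and repair.} Let $\gamma$ be a geodesic for $F^M(e)$. Cut it at points $z_0,\dots,z_N$ into $N=\lceil n^{32}\rceil$ pieces $\gamma_i$, with chords $e_i$, such that all $t(Me_i)$ have the same value $\rho\sim n^{-32}$. By Lemma~\ref{Llin}$(ii)$, each piece has diameter $\lesssim\lambda^2\rho\ll\theta H$.

Call a piece \emph{exceptional} if it is not contained in a wide strip. A given piece is exceptional for at most a fraction $5\theta$ of the offsets. So we can fix an offset for which at most $5\theta N$ pieces are exceptional. Let $\Phi$ be the corresponding map, and write $F',W'$ for the quantities computed with $\xi^\Phi$. Let $z_i':=\Phi(z_i)$ and $e_i':=(z_{i-1}',z_i')$. Since $|\nabla\Phi-\Id|\lesssim\lambda^{-3}$, we have $t(e_i')\sim\rho$ and $|e_i'|\lesssim\lambda^2\rho$.

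If $\gamma_i$ is not exceptional, then $\Phi$ acts on it and on its chord as $M$ followed by a translation. So $\Phi(\gamma_i)$ is a competitor for $F'(e_i')$, and
\[
F'(e_i')\le\cA^M(\gamma_i),\qquad W'(\Phi(e_i))=0.
\]
If $\gamma_i$ is exceptional, Lemma~\ref{Llin}$(i)$ gives $F'(e_i')\le q(e_i')+C\lambda\rho\lesssim\lambda^4\rho$ and $\cA^M(\gamma_i)\ge F^M(e_i)\ge-C\lambda\rho$. The chain $\Phi(e_i)$ has at most one corner, so \eqref{triloc} applies to it. Thus
\[
F'(e_i')\le\cA^M(\gamma_i)+C\lambda^4\rho,\qquad|W'(\Phi(e_i))|\lesssim\lambda^3\rho.
\]
Finally, $\Phi$ preserves the field term of closed polygons, so that
\[
W(z_0,\dots,z_N)=W'(z_0',\dots,z_N')+\sum_iW'(\Phi(e_i))-W'(\Phi(e)).
\]
We combine these facts with \eqref{glue}, \eqref{longchord} and \eqref{cut}:
\begin{align*}
F'(z_0',z_N')&\le\sum_i\cA^M(\gamma_i)-W(z_0,\dots,z_N)+C\lambda^4\theta+n^{-2}\\
&\le F^M(e)+(N+1)\kappa+C\lambda^7\eta.
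\end{align*}
By Lemma~\ref{Llin}$(iii)$ and \eqref{stable}, the left-hand side is at least $F(e)-Cn^{-2}$. Since $(N+1)\kappa\le n^{-2}$ by \eqref{kappa}, this proves \eqref{oneside}.\qed

\medskip

{\sc Proof of Lemma~\ref{Leff}.}
\emph{Step 1: Definition of $S$.} The frame of an edge $e$ of level $k$ is
\[
M(e):=\diag\big(\tau(\ell_k)^{-1/3},\tau(\ell_k)^{1/3}\big)\,O\in SL_2(\R),
\]
where $O$ is the rotation by a multiple of $2\pi/\lceil n\rceil$ that brings $e$ closest to the positive horizontal direction. Compute $g^{M(e)}(e)$ using only chains that stay within distance $3|e|$ of the starting point of $e$. Truncate the result at $\pm\lambda^{3/2}\tau(|e|)^{-1/3}|e|$, and call it $\hat g(e)$. We set
\[
S(e):=\tau(|e|)\,|e|+\hat g(e).
\]
Then \eqref{Sbound} holds, and the goodness of a square depends only on the nearby noise.

Fix a square $Q$ of level $k$. Write $\tau,u$ for the values at $\ell_k$, and put $\omega:=\tau^{-1/3}\ell_k$. Only edges of levels $k-2$, $k-1$, $k$ within distance $C\ell_k$ of $Q$ matter. For them $\tau(|e|)=\tau(1+O(1/u))$, and they use $O(n)$ frames. Move a corner of $Q$ to the origin, apply one of these frames, and divide all lengths by $\omega$. Then the edges in question lie in $B_n$, and the price of an edge becomes $1/\omega$, which satisfies \eqref{kappa}.

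So w.h.p.\ Lemma~\ref{Llin} holds in each frame, and Lemma~\ref{Lframe} holds for each of the $O(n^2)$ pairs of frames to which we apply it below. We also assume \eqref{triloc} in units of $\ell_k$. By Lemma~\ref{Llin}$(ii)$, a geodesic of $e$ in the frame $M(e)$ stays within distance $C\lambda^2u^{-1/2}|e|\ll|e|$ of $e$. Together with Lemma~\ref{Llin}$(i)$, this shows that neither the confinement nor the truncation is active:
\[
\hat g(e)=g^{M(e)}(e).
\]

\emph{Step 2: Flat chains.} Let $E$ be as in the lemma and let $M:=M(E)$. Call a chain with chord $E$ \emph{flat} if its edges $e_i$ have lengths in $[|E|/4,0.8|E|]$ and make angles at most $\lambda u^{-1/2}$ with $E$. Such a chain has at most five edges. Put
\[
Z:=a^*\tau^{-1/3}\sum_i|e_i|\ln\frac{|E|}{|e_i|}\sim\omega.
\]
We claim that
\begin{equation}\label{key}
\sum_iS(e_i)-S(E)=\sum_iF^M(e_i)-F^M(E)\pm\frac\Lambda uZ+O\Big(\frac{\lambda^9\omega}u\Big).
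\end{equation}
This follows from four estimates.

(a) The matrix $M(e_i)M^{-1}$ comes from a rotation by an angle $O(\lambda u^{-1/2})$. Its first row is $(1+O(\lambda^2/u),\,O(\lambda/u))$, and its determinant is $1$. It can therefore be written as $VM'$, where $V$ is a vertical shear and $M'$ is the upper triangular matrix in $SL_2(\R)$ with the same first row. We have $|M'-\Id|\le\eta:=C\lambda^2/u$ and $n^{-1}\le\eta\le\lambda^{-4}$. The edge $Me_i$ has duration $\sim\omega$ and slope $O(\lambda)$. By \eqref{shear} and Lemma~\ref{Lframe},
\[
\hat g(e_i)=g^{M'M}(e_i)=g^M(e_i)+O(\lambda^9\omega/u).
\]

(b) The durations $t(Me_i)=\tau^{-1/3}|e_i|(1+O(\lambda^2/u))$ add up to $t(ME)$. So the definition of $g$ gives
\begin{multline*}
\sum_ig^M(e_i)-g^M(E)=\sum_iF^M(e_i)-F^M(E)\\
-\Big(\sum_iq(Me_i)-q(ME)\Big)-Z+O(\lambda^2\omega/u).
\end{multline*}

(c) If an edge $f$ makes the angle $\phi$ with the axis of the frame, then
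\[
q(Mf)=\tau|f|\frac{\sin^2\phi}{2\cos\phi}=\tau|f|\big(1-\cos\phi+O(\phi^4)\big).
\]
The projections $|f|\cos\phi$ of the $e_i$ add up to that of $E$. Since $\tau\ell_k=u\omega$ and $|\phi|\lesssim\lambda u^{-1/2}$,
\[
\tau(|E|)\Big(\sum_i|e_i|-|E|\Big)=\sum_iq(Me_i)-q(ME)+O(\lambda^4\omega/u).
\]

(d) By \eqref{ode},
\[
\sum_i\big(\tau(|e_i|)-\tau(|E|)\big)|e_i|=\Big(1\pm\frac\Lambda u\Big)Z+O(\omega/u).
\]

Adding (a)--(d) gives \eqref{key}. Since $\Lambda=\lambda^{10}$, the term $\Lambda Z/u$ dominates the error.

\emph{Step 3: Proof of $(-)$.} Let $x$ be the point at the middle time of a geodesic for $F^M(E)$, and let $\gamma:=(z,x,z')$. By Lemma~\ref{Llin}$(ii)$, its two edges make angles $\lesssim\lambda^{2/3}u^{-1/2}$ with $E$, and so they have lengths $(\frac12+o(1))|E|$. In particular $\gamma$ is flat. By \eqref{cut}, $\sum_iF^M(e_i)-F^M(E)\le W(\gamma)+3$. Since $3\ll\omega/u$, the claim follows from \eqref{key}.

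\emph{Step 4: Proof of $(+)$.} Let the chain have $J$ edges; necessarily $J\ge2$. Let $\phi\in[0,\pi]$ be the largest angle between one of them and $E$. If $\phi\le\lambda u^{-1/2}$, then $\sum_i|e_i|=(1+o(1))|E|$ and each $|e_i|\ge|E|/4$, so the chain is flat. The claim then follows from \eqref{key} and \eqref{glue}.

Otherwise we use the excess length $X:=\sum_i|e_i|-|E|$. By \eqref{Sbound} and the monotonicity of $\tau$,
\[
\sum_iS(e_i)-S(E)\ge\tfrac12\tau X-CJ\lambda^{3/2}\omega.
\]
If $J\ge8$, then $X\ge J\ell_k/4$, while $|W(\gamma)|\lesssim J\lambda\ell_k$ by \eqref{triloc}. This suffices because $\tau\ge\lambda^8$. If $J<8$, write $\phi=pu^{-1/2}$ with $p>\lambda$. Then $\tau X\gtrsim\tau\ell_k\phi^2=p^2\omega$. The triangles of the fan have area $\lesssim\ell_k^2\phi$, so $|W(\gamma)|\lesssim\lambda p^{1/2}\omega$. This suffices because $p^2\gg\lambda^{3/2}+\lambda p^{1/2}$.\qed

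\medskip

{\sc Proof of Lemma~\ref{Lred}.}
The first claim holds because $\psi(s)\le s/n$.

Two points of $B_{L'}$ at distance $d$ can be joined in $B_{L'}$ by a \emph{connector} with sides at least $r_0$. If $d\ge r_0$ we take the segment. If $d<r_0$ we take two edges, of total length at most $4r_0$, through the point obtained by moving the midpoint by $\frac32r_0$ in the direction of the origin.

Suppose that two vertices at distance $d$ bound arcs of lengths $a'\ge a>K(d+r_0)$. Close both arcs with the same connector, traversed in opposite directions. We get two polygons in $\Gamma_{L',r_0}$, each shorter than $\gamma$ by at least $1$, whose field terms add up to $W(\gamma)$. The sum of their values of $W-\sigma\len+\psi(\len)$ exceeds the value for $\gamma$ by at least
\[
\psi(a)+\psi(a')-\psi(a+a')-2\sigma(d+4r_0)\ge\frac{a\ln2}{n\ln^2(2a)}-8n(d+r_0).
\]
The fraction is increasing in $a$. At $a=K(d+r_0)$ it is $\gtrsim n^2(d+r_0)$, because $d\le2L'$. So the right-hand side is positive, and one of the two polygons belongs to $\mathcal P$. This contradicts the choice of $\gamma$.

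The bound on $\len(\gamma)$ follows by taking two vertices that cut $\gamma$ nearly in half.\qed

\medskip

{\sc Proof of Lemma~\ref{Lone}.}
Let $I$ be as above, and let $\tilde I$ be the supremum of $W/\len$ over $\Gamma_{L',3r_0/2}$. It has the law of $I_{2L/3}$. By \eqref{apriori} and the Cauchy--Schwarz inequality, it suffices to show that $I\le\tilde I+Cn^{-1/4}$ outside an event of probability $C/L$. By \eqref{apriori} and a union bound over balls, we may assume \eqref{triglob}, that $I\sim\tilde I\sim n^{3/4}$, and that
\begin{equation}\label{short}
|W|\lesssim n^{1/2}\len\quad\text{for all polygons in $\Gamma_{L',r_0}$ of length at most }n^7r_0.
\end{equation}

\emph{Step 1: Local straightness.} Let $\gamma$ be reduced for $\sigma=I-1/n$. By \eqref{short}, it is longer than $n^7r_0$. Consider an arc of length $a\in[5r_0,n^6r_0]$ between two vertices at distance $d$. Replace it by the connector, which has length $a'\le a$. By \eqref{short}, $W$ changes by $\lesssim n^{1/2}a$. If $a-a'\ge Cn^{-1/4}a$, the new polygon lies in $\mathcal P$ and is shorter by more than $1$, which is impossible. So the connector is a segment, and $a\le(1+Cn^{-1/4})d$.

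Applied to five consecutive edges, this shows that all turning angles are $o(1)$. Combined with Lemma~\ref{Lred}, it shows that a ball of radius $r_0$ contains $O(1)$ vertices.

Now divide all lengths by $r_0$. If necessary, delete one vertex to make the number $N\ge n^6$ of vertices even. The sides then have lengths in $[1,4]$, the two properties just proved persist, and \eqref{triglob} gives $W(\gamma)\ge(I-3/n)\len(\gamma)$.

\emph{Step 2: Removing every second vertex.} Let $z_i$ be the vertices, $\theta_i\ge0$ the turning angles, and $\Delta_i:=(z_{i-1},z_i,z_{i+1})$. The polygons through the even and through the odd vertices have sides at least $\frac32$. Their lengths add up to at most $2\len(\gamma)-c\sum_i\theta_i^2$, and their field terms add up to $2W(\gamma)-\sum_iW(\Delta_i)$. Both compete for $\tilde I$. With $P_i:=\lceil1+n^{1/2}\theta_i\rceil$ we deduce
\[
2\big(I-\tilde I-\tfrac3n\big)\len(\gamma)\le\sum_i|W(\Delta_i)|-cn^{-1/4}\sum_i(P_i-2)^2_+.
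\]
Since $CP-c(P-2)_+^2$ is bounded above and $N\le\len(\gamma)$, it remains to prove
\begin{equation}\label{count}
\sum_i|W(\Delta_i)|\lesssim n^{-1/4}\sum_iP_i.
\end{equation}

\emph{Step 3: Counting.} Fix $\lceil n^{1/2}\rceil$ equally spaced directions. For each of them fix a tiling of the plane by $1\times n^{-1/2}$ rectangles whose long sides have that direction. The label $s_i$ of $z_i$ consists of the direction closest to $z_{i+1}-z_i$ and of the tile of that tiling which contains $z_i$.

The label $s_{i-1}$ confines $z_{i-1}$ and $z_i$ to a rectangle of size $C\times Cn^{-1/2}$. Given also $P_i$, there are $\lesssim P_i$ possible directions for $s_i$, and $\lesssim P_i$ possible tiles for each of them. Moreover $\Delta_i$ lies in a rectangle $T_i$ of size $C\times CP_in^{-1/2}$ that is determined by $s_{i-1}$ and $P_i$. Let
\[
Y_i:=|T_i|^{-1/2}\sup_{\Delta\subset T_i}|W(\Delta)|.
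\]
For a deterministic rectangle, the law of this variable does not depend on the rectangle, by affine invariance. It has Gaussian tails by Lemma~\ref{Ltri}.

Fix a sequence $(s_0,P_1,s_1,\dots,P_N)$ that arises from some polygon with the geometric properties of Step~1. Each $T_i$ has bounded diameter, so it meets $O(1)$ of the others. Splitting the indices into $O(1)$ classes of disjoint rectangles and using H\"older's inequality gives $\E\exp(c\sum_iY_i^2)\le e^N$. Hence
\[
\PP\Big(c\sum_iY_i^2\ge(C_1+1)N+4\sum_i\ln P_i\Big)\le e^{-C_1N}\prod_iP_i^{-4}.
\]
There are at most $L^3$ choices for $s_0$. So the sum of these probabilities over all sequences of length $N$ is at most
\[
L^3e^{-C_1N}\Big(C\sum_{P\ge1}P^{-2}\Big)^N\le L^3e^{-N}
\]
if $C_1$ is large. Summing over $N\ge n^6$, we find that $\sum_iY_i^2\lesssim\sum_iP_i$ for all such sequences, outside an event of probability $1/L$. Since $|W(\Delta_i)|\lesssim n^{-1/4}P_i^{1/2}Y_i$, the Cauchy--Schwarz inequality gives \eqref{count}.\qed

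\section{Appendix}

\subsection{The field term of triangles}

\begin{lemma}\label{Ltri}
The field term of a triangle has a version that is continuous in the vertices. For $\beta\ge1$, with probability at least $1-e^{-\beta}$,
\[
|W(\Delta)|\lesssim\rho\,\big(\beta+\ln r+|\ln\rho|\big)^{1/2}
\]
for all $r\ge2$, all $\rho>0$ and all triangles $\Delta\subset B_r$ with $|\Delta|\le\rho^2$.
\end{lemma}

{\sc Proof.} We may assume $\rho\le2r$. Moving the vertices of a triangle in $B_r$ by $\epsilon^2/(Cr)$ changes its winding number by at most $\epsilon$ in $L^2$. So these triangles are covered by $(Cr/\epsilon)^{12}$ balls of radius $\epsilon$ in $L^2$. Dudley's theorem gives a continuous version and
\[
\E\sup_{\Delta\subset B_r,\ |\Delta|\le\rho^2}|W(\Delta)|\lesssim\rho\,\ln^{1/2}(Cr/\rho).
\]
By Borell's inequality, the claimed bound fails for given $r$ and $\rho$ with probability at most $\frac1{10}e^{-\beta}r^{-1}\min\{\rho,\rho^{-1}\}$, if the implicit constant is large enough. We conclude by summing over dyadic $r$ and $\rho$.\qed

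\medskip

The choices $\beta=\lambda^2$ and $\beta=n^2$ give \eqref{triloc} and \eqref{triglob}. We extend $W$ to polygons by triangulation. Identities between field terms such as \eqref{add} hold almost surely for fixed vertices, and therefore for all vertices by continuity.

\end{document}
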